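\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newenvironment{subproof}{\par\noindent{\it Proof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\title{Non-separating out-branchings in digraphs of arc-connectivity at least 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An out-branching is non-separating if deleting its arcs leaves a strong digraph. We prove that every 4-arc-strong digraph has a non-separating out-branching with any prescribed root. The best previous bound for this case of a conjecture of Thomassen was 5, and 2 is not enough. More generally, in a $(k+3)$-arc-strong digraph the out-branching can be chosen so that, in addition, $k$ arc-disjoint paths from a prescribed vertex to each other vertex survive. This replaces the bound $2k+3$ by one which is within 2 of the optimum for every $k$. We also show that a 3-arc-strong digraph has a non-separating out-branching unless it has three disjoint vertex sets of in-degree 3. Whether arc-connectivity 3 always suffices remains open.\\
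\noindent{\bf Keywords:} Non-separating branchings, arc-disjoint branchings, arc-connectivity, strong spanning subdigraphs, independence number.
\end{abstract}

\section{Introduction}

An {\bf out-tree} ({\bf in-tree}) is an oriented tree in which all vertices but one, the root, have in-degree (out-degree) one. A spanning out-tree (in-tree) of a digraph is an {\bf out-branching} ({\bf in-branching}). By Edmonds' branching theorem \cite{edmonds}, every $(k+1)$-arc-strong digraph has an out-branching whose deletion leaves $k$ arc-disjoint paths from its root to each other vertex. Lov\'asz \cite{lovasz} showed how to grow such a branching one arc at a time. These results give no control over paths towards the root, so the remaining digraph need not be strong. An out-branching $B^+$ of $D$ is {\bf non-separating} if $D-A(B^+)$ is strong.

Thomassen conjectured that high arc-connectivity allows one to protect both directions. We quote the formulation given in \cite{BJLW}.

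\begin{conjecture}[Thomassen \cite{thomassen}]\label{conj:T}
For every $k\ge 1$ there is an integer $K$ such that, for every $K$-arc-strong digraph $D$ and every vertex $u$, some out-branching $B^+_u$ rooted at $u$ has the property that $D-A(B^+_u)$ is $k$-arc-strong.
\end{conjecture}

We write $K(k)$ for the least such integer. Bang-Jensen, Bessy, Havet and Yeo \cite{BBHY} studied the weaker property of having an out-branching arc-disjoint from some in-branching. They proved it for 2-arc-strong digraphs of independence number at most 2, and found a 2-arc-strong digraph on 10 vertices without it. Hence $K(1)\ge 3$. Non-separating out-branchings, which are not treated in \cite{BBHY}, were then studied for the same class.

\begin{theorem}[Bang-Jensen, Bessy and Yeo \cite{BBY}]\label{thm:BBY}
Let $D$ be a $2$-arc-strong digraph of independence number at most $2$ without parallel arcs. If $D$ has minimum in-degree at least $5$, or if $D$ is an oriented graph of minimum in-degree at least $3$, then $D$ has a non-separating out-branching.
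\end{theorem}

For general digraphs the finiteness of $K(k)$ was established only very recently.

\begin{theorem}[Bang-Jensen, Jian, Lu and Wang \cite{BJLW}]\label{thm:BJLW}
For all $p,q\ge 1$, every $(p+q+\max\{p,q\})$-arc-strong digraph has $p$ out-branchings and $q$ in-branchings with prescribed roots which are pairwise arc-disjoint.
\end{theorem}

As shown in \cite{BJLW}, this gives $K(k)\le 3k+2$, so $3\le K(1)\le 5$. It also confirms the conjecture of Bang-Jensen and Yeo \cite{BY} that every digraph of large enough arc-connectivity has two arc-disjoint strong spanning subdigraphs. In this paper we prove the following.

\begin{theorem}\label{thm:main}
Let $p,k\ge 1$, let $D$ be a $(2p+k+1)$-arc-strong digraph and let $r,r_1,\dots,r_p$ be vertices of $D$, not necessarily distinct. Then $D$ has arc-disjoint out-branchings rooted at $r_1,\dots,r_p$ whose deletion leaves a strong digraph with $k$ arc-disjoint paths from $r$ to each other vertex.
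\end{theorem}

\begin{corollary}\label{cor:four}
Every $4$-arc-strong digraph has a non-separating out-branching with any prescribed root. Hence $K(1)\in\{3,4\}$.
\end{corollary}

Theorem \ref{thm:BJLW} gives the conclusion of Theorem \ref{thm:main} at arc-connectivity $2p+2k+1$. For a single out-branching we thus replace $2k+3$ by $k+3$, while at least $k+1$ is needed. So requiring the remainder to be strong adds at most 2 to Edmonds' bound, whatever the value of $k$. We do not determine $K(1)$ exactly. In Section \ref{sec:three} we show that 3 suffices when there are no three disjoint sets of in-degree 3, and we apply this to digraphs of independence number 2.

The plan of the proof resembles an argument in \cite{BBHY}. There the two branchings are extended from a common subdigraph, and the arcs that both might need are handed out in turn, so that each choice spoils at most one option of the other branching. We also grow trees in turn, and each step repairs the damage left by the previous one. With no bound on the independence number, single arcs must be replaced by paths. For this we use a path lemma from \cite{BJLW}, and our cut conditions are modelled on those of that paper.

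The new ingredient is the treatment of the $k$ surviving paths. In \cite{BJLW} every out-branching is built explicitly and costs two units of arc-connectivity. We build only the $p$ out-branchings to be deleted and one in-branching. The arcs of the in-branching survive, so they may still be counted in the cuts. We put some of them back in the form of shortcuts, each entering a set whose in-degree is already as small as allowed. This keeps the out-branchings off them.

\section{Notation and preliminaries}

For undefined terminology see \cite{BG}. Digraphs have no loops, but they may have parallel arcs unless we say otherwise. Let $D=(V,A)$ be a digraph and let $X\subseteq V$. We write $d^-_D(X)$ and $d^+_D(X)$ for the numbers of arcs entering and leaving $X$, called the {\bf in-degree} and {\bf out-degree} of $X$. The digraph is {\bf $k$-arc-strong} if every non-empty proper subset of $V$ has in-degree at least $k$. The in-degree is submodular:
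\begin{equation}\label{eq:sub}
d^-_D(X)+d^-_D(Y)\ge d^-_D(X\cap Y)+d^-_D(X\cup Y).
\end{equation}

Paths are directed and may consist of a single vertex. The subpath of $P$ from $u$ to $v$ is $P[u,v]$. A {\bf $(y,W)$-path} starts at the vertex $y$, ends in the set $W$ and has no other vertex in $W$. We define $(W,y)$-paths symmetrically.

We let $[v\in X]$ be 1 if $v\in X$ and 0 otherwise. For $W\subseteq V$ we put
\[
m_W(X)=\begin{cases}1&\text{if } X\cap W=\emptyset,\\ 0&\text{otherwise,}\end{cases}
\]
and we write $m_r$ for $m_{\{r\}}$. A function $h$ from the non-empty subsets of $V$ to the non-negative integers is {\bf admissible} if $h(X)\ge h(Y)$ whenever $X\subseteq Y$, and
\begin{equation}\label{eq:super}
h(X)+h(Y)\le h(X\cap Y)+h(X\cup Y)\qquad\text{whenever } X\cap Y\ne\emptyset.
\end{equation}
Non-negative integer constants, the functions $m_W$, and sums of admissible functions are admissible.

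\begin{lemma}\label{lem:product}
If $h$ is admissible and $W\subseteq V$, then the product $m_W h$ is admissible.
\end{lemma}

\begin{proof}
The product is clearly non-increasing. Let $X\cap Y\neq\emptyset$. If $X$ and $Y$ are both disjoint from $W$, then so are $X\cap Y$ and $X\cup Y$, and the required inequality is \eqref{eq:super} for $h$. Otherwise we may assume that $Y$ meets $W$. The left-hand side is then $m_W(X)h(X)$, which is at most $m_W(X\cap Y)h(X\cap Y)$.
\end{proof}

We use two known results on deleting a path. The first is a special case of \cite[Lemma 3.5]{BJLW}, obtained by taking $U=V$ there.

\begin{lemma}[Bang-Jensen, Jian, Lu and Wang \cite{BJLW}]\label{lem:path}
Let $G$ be a digraph on $V$, let $y\in V$ and $\emptyset\ne W\subseteq V$, and let $h,g$ be admissible functions with $g(V)=0$. Suppose that every non-empty $X\subseteq V$ satisfies
\[
d^+_G(X)\ge g(X)+m_W(X),\qquad\text{and}\qquad d^-_G(X)\ge h(X)+m_W(X)\ \text{ if } h(X)>0 .
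\]
Then $G$ has a $(y,W)$-path $P$, with terminal vertex $z$, such that every non-empty $X\subseteq V$ satisfies
\[
d^+_{G-A(P)}(X)\ge g(X)\qquad\text{and}\qquad d^-_{G-A(P)}(X)\ge h(X)-[z\in X].
\]
\end{lemma}

\begin{theorem}[Mader \cite{mader}]\label{thm:mader}
For any two vertices $x,y$ of a $k$-arc-strong digraph $D$, there is a path $P$ from $x$ to $y$ such that $D-A(P)$ is $(k-1)$-arc-strong.
\end{theorem}

\section{Extending partial branchings}

Throughout this section we fix a digraph $D=(V,A)$, integers $p,k\ge1$ and vertices $r,r_1,\dots,r_p$. A {\bf configuration} consists of the following.
\begin{itemize}
\item Pairwise arc-disjoint trees $O_1,\dots,O_p,I$ in $D$, where $O_i$ is an out-tree rooted at $r_i$ and $I$ is an in-tree rooted at $r$.
\item A set $M$ of new arcs, called {\bf shortcuts}. Each shortcut $uv$ comes with a path from $u$ to $v$ in $I$, and these paths are pairwise arc-disjoint.
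\end{itemize}
We write $S_i=V(O_i)$ and $T=V(I)$, and call $|T|+\sum_i|S_i|$ the {\bf size} of the configuration. Its {\bf residual digraph} $G$ is obtained from $D$ by deleting the arcs of the $p+1$ trees and adding the shortcuts. We put
\[
s=m_{S_1}+\dots+m_{S_p}\qquad\text{and}\qquad f=k\,m_r+2s+m_T .
\]
Both functions are admissible and vanish on $V$. The configuration is {\bf good} if there is a vertex $a$ for which the following hold.
\begin{itemize}
\item[(G1)] $d^-_G(X)\ge f(X)$ for every non-empty $X\subseteq V$.
\item[(G2)] $d^+_G(X)\ge 2+s(X)-[a\in X]$ for every non-empty $X\subseteq V\setminus T$.
\item[(G3)] Every shortcut enters a set $Y\subseteq V\setminus\{r\}$ with $d^-_G(Y)\le k$.
\end{itemize}
We also use the following stronger form of (G2).
\begin{itemize}
\item[(G2$^*$)] $d^+_G(X)\ge 2+s(X)$ for every non-empty $X\subseteq V\setminus T$.
\end{itemize}

We first show how to extend an out-tree. This step can repair a small violation of (G1).

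\begin{lemma}\label{lem:out}
Suppose that a configuration satisfies {\rm (G2$^*$)} and {\rm (G3)}. Suppose also that, for some index $i$ and some vertex $b\notin S_i$,
\begin{equation}\label{eq:almost}
d^-_G(X)\ge f(X)-[b\in X]\,m_{S_i}(X)\qquad\text{for every non-empty } X\subseteq V.
\end{equation}
Then there is a good configuration of larger size.
\end{lemma}

\begin{proof}
Let
\[
g=f-2m_{S_i}\qquad\text{and}\qquad h=m_T\,(2+s-m_{S_i}).
\]
The function $g$ is a sum of admissible functions with $g(V)=0$, and $h$ is admissible by Lemma \ref{lem:product}. By \eqref{eq:almost}, we have $d^-_G(X)\ge g(X)+m_{S_i}(X)$ for every non-empty $X$. If $h(X)>0$, then $X\cap T=\emptyset$, so (G2$^*$) gives $d^+_G(X)\ge h(X)+m_{S_i}(X)$.

We may therefore apply Lemma \ref{lem:path}, with $y=b$ and $W=S_i$, to the digraph obtained from $G$ by reversing all arcs. This yields an $(S_i,b)$-path $P$ in $G$, with initial vertex $a$, such that $G'=G-A(P)$ satisfies
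\begin{equation}\label{eq:afterP}
d^-_{G'}(X)\ge g(X)\qquad\text{and}\qquad d^+_{G'}(X)\ge h(X)-[a\in X]
\end{equation}
for every non-empty $X\subseteq V$.

\begin{claim}\label{cl:real}
The path $P$ contains no shortcut.
\end{claim}
\begin{subproof}
Suppose that it contains one. By (G3), this arc enters a set $Y\subseteq V\setminus\{r\}$ with $d^-_G(Y)\le k$. Then $d^-_{G'}(Y)<k\le g(Y)$, contradicting \eqref{eq:afterP}.
\end{subproof}

By Claim \ref{cl:real}, the arcs of $P$ are arcs of $D$ that lie in none of the trees. Only the first vertex of $P$ is in $S_i$, so $O_i\cup P$ is an out-tree. Replacing $O_i$ by it gives a configuration with residual digraph $G'$. Its size is larger because $b\notin S_i$, and it satisfies (G3) because no in-degree has increased.

It remains to verify (G1) and (G2). Let $S_i'=S_i\cup V(P)$. If $X$ meets $S_i'$, then the inequalities required for $X$ are those of \eqref{eq:afterP}. If $X$ is disjoint from $S_i'$, then its degrees and the values $s(X)$ and $f(X)$ are unchanged, and $b\notin X$. In this case the inequalities follow from \eqref{eq:almost} and (G2$^*$).
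\end{proof}

Next we extend the in-tree. The damage done by this step is repaired either by Lemma \ref{lem:out} or by a shortcut.

\begin{lemma}\label{lem:in}
If a good configuration has $T\ne V$, then there is a good configuration of larger size.
\end{lemma}

\begin{proof}
Let $a$ be the vertex in (G2). If $a\in T$, then (G2$^*$) holds and any vertex can serve as $a$. We may therefore assume that $a\notin T$.

Let $h=k\,m_r+2s$. By (G1) and (G2), every non-empty $X$ satisfies $d^-_G(X)\ge h(X)+m_T(X)$ and $d^+_G(X)\ge m_T(X)$. Apply Lemma \ref{lem:path} with $y=a$, $W=T$ and $g=0$. We obtain an $(a,T)$-path $Q$ in $G$, with terminal vertex $b$, such that $G'=G-A(Q)$ satisfies
\begin{equation}\label{eq:afterQ}
d^-_{G'}(X)\ge h(X)-[b\in X]\qquad\text{for every non-empty } X\subseteq V.
\end{equation}

Every shortcut has its tail in $T$ and no arc of $Q$ does, so $Q$ contains no shortcut. Replacing $I$ by the in-tree $I\cup Q$ thus gives a configuration $\mathcal{C}'$ of larger size, with residual digraph $G'$. Put $T'=T\cup V(Q)$ and $f'=h+m_{T'}$.

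The configuration $\mathcal{C}'$ satisfies (G3), since no in-degree has increased. A set disjoint from $T'$ does not contain $a$ and has the same degrees in $G'$ as in $G$. Hence $\mathcal{C}'$ satisfies (G2$^*$). Using (G1) for sets disjoint from $T'$ and \eqref{eq:afterQ} for the others, we get
\begin{equation}\label{eq:def}
d^-_{G'}(X)\ge f'(X)-[b\in X]\qquad\text{for every non-empty } X\subseteq V.
\end{equation}

Call a non-empty set $X$ {\bf deficient} if $d^-_{G'}(X)<f'(X)$. By \eqref{eq:def}, such a set contains $b$ and has in-degree exactly $f'(X)-1$ in $G'$. If no set is deficient, then $\mathcal{C}'$ is good and we are done. So assume that some set is deficient.

\begin{claim}\label{cl:union}
The union of two deficient sets is deficient.
\end{claim}
\begin{subproof}
Let $X$ and $X'$ be deficient. Both contain $b$. Using \eqref{eq:sub}, then \eqref{eq:def} for $X\cap X'$, and then \eqref{eq:super} for $f'$, we get
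\begin{align*}
d^-_{G'}(X\cup X')&\le d^-_{G'}(X)+d^-_{G'}(X')-d^-_{G'}(X\cap X')\\
&\le f'(X)+f'(X')-f'(X\cap X')-1\ \le\ f'(X\cup X')-1 .
\end{align*}
\end{subproof}

Let $Y$ be the union of all deficient sets. It is deficient by Claim \ref{cl:union}. We distinguish two cases.

\medskip
{\bf Case 1:} {\em $Y\cap S_i=\emptyset$ for some $i$.}

Then $b\notin S_i$, and every deficient set contains $b$ and is disjoint from $S_i$. Thus $\mathcal{C}'$ satisfies \eqref{eq:almost}, and Lemma \ref{lem:out} gives the desired good configuration.

\medskip
{\bf Case 2:} {\em $Y$ meets each of $S_1,\dots,S_p$.}

As $b\in Y\cap T'$, we have $f'(Y)=k\,m_r(Y)$. Since $Y$ is deficient, it follows that $r\notin Y$ and $d^-_{G'}(Y)=k-1$. On the other hand $d^-_G(Y)\ge k$ by (G1), so some arc of $Q$ enters $Y$. Let $u$ be its tail.

Add the shortcut $ub$, with the path $Q[u,b]$, to $\mathcal{C}'$. This path is arc-disjoint from the paths of the earlier shortcuts, which lie in $I$. We thus obtain a configuration $\mathcal{C}''$ with residual digraph $G''=G'+ub$. We show that it is good.

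Every deficient set contains $b$ and, being a subset of $Y$, does not contain $u$. So the arc $ub$ enters every deficient set, which gives (G1). Condition (G2$^*$) is inherited from $\mathcal{C}'$.

The new shortcut enters $Y$, and $d^-_{G''}(Y)=k$, so it satisfies (G3). Finally, if $ub$ enters a set, then so does some arc of $Q[u,b]$. Hence $d^-_{G''}(X)\le d^-_G(X)$ for all $X$, and (G3) still holds for the earlier shortcuts.
\end{proof}

\section{Non-separating out-branchings in highly connected digraphs}

\begin{proposition}\label{prop:complete}
If there is a good configuration for $D$, $p$, $k$ and $r,r_1,\dots,r_p$, then the conclusion of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
Choose a good configuration of maximum size. By Lemma \ref{lem:in} we have $T=V$, so (G2$^*$) holds vacuously. If there were a vertex $b\notin S_i$, then (G1) would imply \eqref{eq:almost}, and Lemma \ref{lem:out} would give a larger good configuration. Hence $O_1,\dots,O_p$ are out-branchings and $I$ is an in-branching.

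Let $D'$ be obtained from $D$ by deleting the arcs of $O_1,\dots,O_p$, and let $\emptyset\ne X\subseteq V\setminus\{r\}$. An arc of $G$ entering $X$ is either an arc of $D'-A(I)$ or a shortcut. In the second case its path contains an arc of $I$ entering $X$, and distinct shortcuts give distinct arcs. Therefore
\[
d^-_{D'}(X)\ge d^-_G(X)\ge k .
\]
By Menger's theorem, $D'$ has $k$ arc-disjoint paths from $r$ to each other vertex. It also contains $I$, so every vertex can reach $r$. As $k\ge1$, the digraph $D'$ is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let each of the $p+1$ trees consist of its root alone, and let $M=\emptyset$. Then $G=D$. Every non-empty proper subset $X$ of $V$ satisfies
\[
d^-_D(X)\ge 2p+k+1\ge f(X)\qquad\text{and}\qquad d^+_D(X)\ge p+2\ge 2+s(X),
\]
and $f(V)=0$. So this configuration is good, and Proposition \ref{prop:complete} applies.
\end{proof}

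Corollary \ref{cor:four} is the case $p=k=1$. For $p=1$ the bound $k+3$ cannot be lowered by more than 2. Indeed, every vertex other than $r$ and $r_1$ must have in-degree at least $k+1$, so for $k\ge2$ the complete digraph on $k+1$ vertices shows that arc-connectivity $k$ is not enough. For $k=1$ the example of \cite{BBHY} shows that at least 3 is needed.

\section{Non-separating out-branchings in $3$-arc-strong digraphs}\label{sec:three}

For $p=k=1$, condition (G1) demands in-degree 4 only of sets that avoid both trees. If there are few disjoint sets of in-degree 3, we can start from an out-tree that meets all sets of in-degree 3.

\begin{theorem}\label{thm:three}
Let $D$ be a $3$-arc-strong digraph with no three pairwise disjoint vertex sets of in-degree $3$. Then $D$ has a non-separating out-branching.
\end{theorem}

\begin{proof}
Let $\mathcal{F}$ be the family of sets of in-degree 3. By Corollary \ref{cor:four} we may assume that $\mathcal{F}\ne\emptyset$. By \eqref{eq:sub}, if two members of $\mathcal{F}$ intersect and their union is not $V$, then their intersection is in $\mathcal{F}$. Choose an inclusion-wise minimal member $X_0$ and a vertex $r\in X_0$.

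\begin{claim}\label{cl:two}
There is a vertex $y$ such that every member of $\mathcal{F}$ contains $r$ or $y$.
\end{claim}
\begin{subproof}
The minimal members of $\mathcal{F}$ that avoid $r$ are pairwise disjoint. Suppose that there are two of them, $Y_1$ and $Y_2$. By the hypothesis of the theorem, one of them, say $Y_1$, meets $X_0$. The set $X_0\cap Y_1$ is a proper subset of $X_0$, so it is not in $\mathcal{F}$, and hence $X_0\cup Y_1=V$. But then $Y_2\subseteq X_0\setminus\{r\}$, contradicting the choice of $X_0$. So at most one minimal member avoids $r$. Take $y$ in this member, or $y=r$ if there is none.
\end{subproof}

By Theorem \ref{thm:mader}, there is a path $P$ from $r$ to $y$ such that $G=D-A(P)$ is 2-arc-strong. Take $p=k=1$, $r_1=r$, $O_1=P$ and $M=\emptyset$, and let $I$ consist of $r$ alone. Conditions (G1) and (G2) demand nothing of sets containing $r$. A set that avoids $r$ and meets $P$ needs in- and out-degree at least 2 in $G$, which it has. A non-empty set disjoint from $P$ has the same degrees in $G$ as in $D$. Its out-degree is at least 3, and its in-degree is at least 4 by Claim \ref{cl:two}. So the configuration is good, and we conclude by Proposition \ref{prop:complete}.
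\end{proof}

For 3-arc-strong digraphs this lowers the in-degree bound 5 in Theorem \ref{thm:BBY}.

\begin{corollary}\label{cor:alpha}
Let $D$ be a $3$-arc-strong digraph without parallel arcs. If $D$ has independence number at most $2$ and minimum in-degree at least $4$, then it has a non-separating out-branching.
\end{corollary}

\begin{proof}
A set $X$ of in-degree 3 satisfies $4|X|\le |X|(|X|-1)+3$, so $|X|\ge5$. Suppose that there are three disjoint such sets, and select five vertices in each. There are 125 triples with one selected vertex from each set. At most 9 arcs join different sets, and each of them has both ends in at most 5 of these triples. So some triple is independent, a contradiction. The result now follows from Theorem \ref{thm:three}.
\end{proof}

\section{Remarks and open problems}

\begin{problem}\label{prob:three}
Is $K(1)=3$?
\end{problem}

By Theorem \ref{thm:BBY} and Corollary \ref{cor:alpha}, consider a 3-arc-strong digraph of independence number 2, without parallel arcs, that has no non-separating out-branching: it must contain both a directed 2-cycle and a vertex of in-degree 3.

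Our proof does not improve the bound $K(k)\le 3k+2$ for $k\ge2$. It depends on having a single in-tree: a shortcut has its tail in that tree, so no later extension of the tree can use it. With several in-trees, a shortcut created by one of them might be needed by another. Theorem \ref{thm:main} gives an additive bound for paths from a fixed vertex, which suggests the following question.

\begin{problem}
Is there a constant $C$ such that $K(k)\le k+C$ for all $k$?
\end{problem}

\begin{problem}
For which $k$ can the bound $k+3$ in the case $p=1$ of Theorem \ref{thm:main} be replaced by $k+2$, or by $k+1$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BBHY}
J.~Bang-Jensen, S.~Bessy, F.~Havet and A.~Yeo.
Arc-disjoint in- and out-branchings in digraphs of independence number at most 2.
{\em J. Graph Theory}, 100:294--314, 2022.

\bibitem{BBY}
J.~Bang-Jensen, S.~Bessy and A.~Yeo.
Non-separating spanning trees and out-branchings in digraphs of independence number 2.
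arXiv:2007.02834.

\bibitem{BG}
J.~Bang-Jensen and G.~Gutin.
{\em Digraphs: Theory, Algorithms and Applications}.
Springer, 2nd edition, 2009.

\bibitem{BJLW}
J.~Bang-Jensen, Y.~Jian, Y.~Lu and Y.~Wang.
Arc-disjoint in- and out-branchings with prescribed roots.
arXiv:2612.48751.

\bibitem{BY}
J.~Bang-Jensen and A.~Yeo.
Decomposing $k$-arc-strong tournaments into strong spanning subdigraphs.
{\em Combinatorica}, 24:331--349, 2004.

\bibitem{edmonds}
J.~Edmonds.
Edge-disjoint branchings.
In {\em Combinatorial Algorithms}, pages 91--96, 1973.

\bibitem{lovasz}
L.~Lov\'asz.
On two minimax theorems in graph.
{\em J. Combin. Theory Ser. B}, 21:96--103, 1976.

\bibitem{mader}
W.~Mader.
On a property of $n$-edge-connected digraphs.
{\em Combinatorica}, 1:385--386, 1981.

\bibitem{thomassen}
C.~Thomassen.
Configurations in graphs of large minimum degree, connectivity, or chromatic number.
{\em Ann. New York Acad. Sci.}, 555:402--412, 1989.

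\end{thebibliography}

\end{document}
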